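# Quantum marginals from states with logarithmically many excitations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ordered spectra of the one-particle reduced density matrices of pure states form a convex polytope. Maciążek and Tsanov recovered this polytope from doubly excited states for a short list of systems, and asked how many excitations are needed in general. We answer this question up to an absolute additive constant, both near the ground state and for the entire polytope. For any number of particles on $n$ levels, it suffices to take $\log_2 n+O(1)$ excitations for distinguishable particles, $\frac12\log_2 n+\frac14\log_2\log_2 n+O(1)$ for fermions, and $\frac12\log_2 n+O(1)$ for the fermionic Fock space. These numbers are also necessary, whenever the system admits that many excitations. We further determine exactly when double excitations suffice. The earlier list has to be extended by four fermions on eight levels and by the Fock spaces on six, seven and eight levels, whose polytopes we give explicitly.

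## 1. Introduction

The one-body quantum marginal problem asks which one-particle density matrices arise from a pure state of many particles. Only their eigenvalues matter, and by Kirwan's convexity theorem [2] the admissible ordered spectra form a polytope $\mathcal P$, the *spectral polytope*. It is known explicitly for qubits [3] and for small fermionic systems [4, 5]. In general there are descriptions of its inequalities [5–8] and algorithms for listing them [9], but the lists grow quickly with the size of the system.

Maciążek and Tsanov [1] approached $\mathcal P$ through excitations of a non-entangled ground state. They constructed a polytope $\mathcal P_2$ from doubly excited states. They found that $\mathcal P_2=\mathcal P$ for two particles, qubits, bosons, three fermions on at most seven levels, and the Fock space on at most five levels. They left the Fock spaces on six and seven levels open, and asked how many excitations determine $\mathcal P$ near the ground state.

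For large systems, the closest result is due to Reuvers [10]. He showed that the generalised Pauli constraints remove a vanishing fraction of the volume allowed by the Pauli principle, and that states saturating them have many occupation numbers close to one. Such states also obey a selection rule [11, 12], recently extended to degenerate spectra [13]. The rule identifies the Slater determinants that may occur once a constraint is given. It does not bound their number of excitations.

In this paper we show that every system considered in [1] is governed by states with few excitations. Let $n$ be the number of one-particle levels. Theorem 9 says that the whole nontrivial boundary of $\mathcal P$ is attained by states with at most $\ell(n)+O(1)$ excitations, where $\ell(n)$ is the logarithmic function (2) below. The same number of excitations generates the local cone at the ground state. Neither bound depends on the number of particles, and both are optimal up to the additive constant. Theorem 11 lists all the systems with $\mathcal P_2=\mathcal P$. It settles the two open cases of [1] and adds two further systems.

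Sections 2 and 3 fix the notation and compare $\mathcal P$ with the polytope of mixed states. Section 4 concerns the local cone and supporting hyperplanes. The main theorem is proved in Section 5, and the classification in Section 6.

## 2. Preliminaries

In each scenario a compact group $K$, with complexification $G$, acts irreducibly on a Hilbert space $\mathcal H$. The ground state is the vector of highest weight $\lambda$. We label the weight vectors $|S\rangle$ by the sets $S$ of *modes* in which they differ from the ground state, and call these sets *configurations*. The modes are divided into ordered *blocks*. The number of excitations of $S$ is denoted by $\operatorname{ex}(S)$.

**(D) Distinguishable particles.** Here $\mathcal H=\mathbb C^{d_1}\otimes\dots\otimes\mathbb C^{d_L}$ with $d_k\ge2$, $K=\prod U(d_k)$ and $n=\max d_k$. The $k$-th block consists of the $d_k-1$ excited levels of particle $k$. A configuration contains at most one mode from each block, and $\operatorname{ex}(S)=|S|$.

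**(F) Fermions.** Here $\mathcal H=\Lambda^L(\mathbb C^n)$ with $0<L<n$, and $K=U(n)$. One block consists of the holes in levels $L,L-1,\dots,1$, and the other of the particles in levels $L+1,\dots,n$. A configuration contains equally many holes and particles, and $\operatorname{ex}(S)=|S|/2$.

**(S) Fermionic Fock space.** Here $\mathcal H=\Lambda^{\rm even}(\mathbb C^n)$ with $n\ge 2$, and $K=Spin(2n)$. The levels form a single block. Configurations are the even sets, and $\operatorname{ex}(S)=|S|/2$. The odd Fock space reduces to this one by a particle–hole transformation of one level.

We omit bosons, for which double excitations always suffice [1].

**A uniform notation.** Let $a_z$ be the operator that removes the mode $z$. The root operators $E_\alpha$ are of three kinds:

- the *moves* $f\to z$, that is, the operators $a_z^\dagger a_f$ with $f\ne z$ in one block;
- the *creation operators*, which add one excitation;
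- the adjoints of the creation operators.

The negative roots correspond to the creation operators and to the moves from an earlier mode to a later one. We call these *lowering operators*. At most $2n$ of them insert any given mode.

The *distance* between two configurations is the number of particles whose levels differ in (D), and $|S\triangle S'|/2$ in (F) and (S). The Weyl group preserves distances and acts transitively on configurations.

Let $N_j$ be the span of the configurations with $j$ excitations, and let $j_{\max}$ be the largest $j$ with $N_j\neq0$. Put
$$O^j=N_0\oplus N_1\oplus\dots\oplus N_j,\qquad M_j=N_2\oplus\dots\oplus N_j .$$
A configuration with $m\ge1$ excitations contains $D_m$ configurations, where
$$D_m=2^m,\qquad D_m=\binom{2m}{m},\qquad D_m=2^{2m-1} \tag{1}$$
in (D), (F) and (S) respectively. In all cases $D_{m+1}\ge2D_m$. Define $\ell(n)=\max\{m:D_m\le n\}$. Then
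$$\ell(n)=O(1)+\begin{cases}\log_2n&\text{in (D)},\\ \frac12\log_2n+\frac14\log_2\log_2n&\text{in (F)},\\ \frac12\log_2n&\text{in (S)}.\end{cases}\tag{2}$$
Implied constants are absolute unless stated otherwise.

## 3. Spectral polytope and Pauli polytope

We represent the Lie algebra of $K$ by hermitian elements and fix an invariant scalar product. The momentum map is given by
$$(\mu(\psi),X)=\langle\psi,X\psi\rangle/\|\psi\|^2 .$$
The spectral polytope is $\mathcal P=\mu(\mathcal H)\cap\mathfrak t_+$, where $\mathfrak t_+$ is the positive Weyl chamber.

We write the weight of $|S\rangle$ as $\lambda+\mathbf 1_S$, and a point of the affine span of the weights as $\lambda+x$. Thus $x_z$ is the occupation of the mode $z$, and $\operatorname{ex}$ extends to a linear function of $x$. We call $x$ *ordered* if it is non-increasing along each block. The point $\lambda+x$ lies in $\mathfrak t_+$ if and only if $x$ is ordered and

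- in (D), $x_1+\sum_i x_i\le1$ within each block;
- in (F), the first entries of the two blocks sum to at most $1$;
- in (S), $x_1+x_2\le1$.

The *Pauli polytope* $\mathcal W\supset\mathcal P$ is the intersection of $\mathfrak t_+$ with the convex hull of the weights. Its vertices are as follows.

- In (D), $\mathcal W$ is a product of simplices. At a vertex, each particle $k$ is maximally mixed on its first $r_k$ levels.
- In (F), $\mathcal W$ is a pyramid with apex $\lambda$ over a product of two simplices. The other vertices are the averages of all configurations on the first $p\ge 1$ hole modes and the first $q\ge1$ particle modes.
- In (S), $\mathcal W$ is the simplex $\mathfrak t_+\cap\{x\ge0\}$ with one vertex cut off by $2x_1\le\sum x_i$. The vertices other than $\lambda$ are $x=(\frac12,\dots,\frac12,0,\dots)$ and $x=(\frac{k-1}k,\frac1k,\dots,\frac1k,0,\dots)$, with $k\ge2$ nonzero entries.

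A *subsystem* is obtained by keeping an initial segment of each block. A vector with $x_z=0$ has no component containing $z$. Hence the polytopes of a subsystem are the faces of $\mathcal P$ and $\mathcal W$ on which the discarded occupations vanish.

Let $\mathcal V$ be the set of vertices of $\mathcal W$ that belong to $\mathcal P$. It is known exactly in (D) [14] and in (F) [10]. A dimension count is enough for our purposes.

**Lemma 1.** *(i) If a compact connected semisimple group acts linearly on a space whose complex dimension exceeds the dimension of the group, then some nonzero vector has momentum zero.*

*(ii) A vertex of $\mathcal W$ outside $\mathcal P$ is an average of configurations with $O(\log n)$ excitations each. In (F) and (S) they have at most four excitations.*

*Proof.* (i) The complexified group has no dense orbit, so it has a nonconstant rational invariant. It has no nontrivial characters, so the numerator and denominator are invariant too. Now apply the Kempf–Ness theorem [15].

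(ii) In (D), let $m$ be the number of particles with $r_k\ge2$, and let $r=\max r_k$. The corresponding subsystem has dimension at least $2^{m-1}r$, while $\dim\prod SU(r_k)<mnr$. By (i), a vertex outside $\mathcal P$ has $2^{m-1}<mn$, so $m=O(\log n)$.

In (F), part (i) applies when $p,q\ge5$, since then $\binom{p+q}p>(p+q)^2$. In (S) it applies to vertices of the first kind with $k\ge8$, since then $2^{k-1}>k(2k-1)$. A vertex of the second kind is the average of $\emptyset,\{1,2\},\dots,\{1,k\}$. ∎

## 4. The local cone and supporting hyperplanes

### 4.1. Cones at the ground state

For an unnormalised vector $\phi$, let $\Phi(\phi)$ be the collection of Gram matrices of the vectors $a_z\phi$, one matrix for each block. This is the momentum map of the stabiliser $K_\lambda$, with the action twisted by the character $-\lambda$. It is additive over the spaces $N_j$. If no move connects two configurations occurring in $\phi=\sum c_S|S\rangle$, then $\Phi(\phi)$ is diagonal and equals $\sum|c_S|^2\mathbf 1_S$. This is Wildberger's observation on root-distinct weights [16].

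Let $\mathcal C_j$ be the set of ordered spectra of $\Phi(\phi)$ for $\phi\in M_j$, and put $\mathcal C=\mathcal C_{j_{\max}}$. As before, the cones of a subsystem are coordinate faces of these cones. The polytope constructed in [1] is
$$\mathcal P_2=(\lambda+\mathcal C_2)\cap\mathfrak t_+ .$$

**Theorem 2** [17, 18]**.** *The set $\mathcal C_j$ is the convex polyhedral cone generated by the highest weights occurring in the symmetric powers of the twisted representation $M_j$. Moreover, $\mathcal P\subset\lambda+\mathcal C$, with equality in a neighbourhood of $\lambda$.*

For an affine function $H$, we call a configuration *negative* or *null* when $H$ is negative or zero at its weight. The second part of the next lemma is Ressayre's criterion, in the form used by Vergne and Walter [7, 8].

**Lemma 3.** *Let $H$ be a linear function of $x$.*

*(i) If $H\ge0$ on $\mathcal C_j$ and no configuration with more than $j$ excitations is negative, then $H\ge0$ on $\mathcal C$.*

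*(ii) Let $\phi\in M_j$ be a combination of null configurations. Suppose that every negative configuration in $M_j$ is a multiple of $E_\alpha\phi$ for some lowering move $E_\alpha$. Then $H\ge0$ on $\mathcal C_j$.*

*Proof.* (i) A highest weight of a tensor product is the sum of a highest weight of the first factor and a weight of the second. Apply this to $\operatorname{Sym}(M_j)\otimes\operatorname{Sym}(\bigoplus_{i>j}N_i)$.

(ii) Let $U$ be the unipotent group generated by the lowering moves, and let $M^+\subset M_j$ be spanned by the configurations that are not negative. The action map $U\times M^+\to M_j$ has surjective differential at $(1,\phi)$, so its image is dense. A highest weight vector $v\in\operatorname{Sym}^k(M_j)$ defines a nonzero $U$-invariant polynomial $\chi\mapsto\langle v,\chi^{\otimes k}\rangle$. This polynomial cannot vanish on $M^+$. Hence the weight of $v$ is a sum of weights of $M^+$. ∎

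**Lemma 4** (cf. [1])**.** *Every point of $\mathcal P_2$ with $\operatorname{ex}\le2$ belongs to $\mathcal P$.*

*Proof.* Write the point as $\lambda+\Phi(\phi)$ with $\phi\in N_2$. Then $\|\phi\|^2=\operatorname{ex}/2\le1$. Creation operators have zero expectation in the state $\sqrt{1-\|\phi\|^2}\,|\emptyset\rangle+\phi$, so its momentum is $\lambda+\Phi(\phi)$. ∎

**Remark.** In [1] the inclusion $\mathcal P_2\subset\mathcal P$ is asserted for all minuscule representations. We do not use this assertion. Its proof claims that $\operatorname{ex}\le2$ on all of $\mathcal P_2$, which fails for five maximally mixed qubits.

In that generality the assertion itself fails. Let $USp(4)\times U(3)$ act on $\mathbb C^4\otimes\mathbb C^3$, with weight bases $e_{\pm1},e_{\pm2}$ and $f_1,f_2,f_3$. The doubly excited vector
$$3^{-1/2}e_2\otimes f_2+6^{-1/2}(e_{-2}+e_{-1})\otimes f_3$$
gives the point $(\frac16,\frac16;\frac13,\frac13,\frac13)$ of $\mathcal P_2$. But if the second marginal is maximally mixed, the first is $(1-|v\rangle\langle v|)/3$ for a unit vector $v$. Since $USp(4)$ is transitive on unit vectors, the first two coordinates must be $(\frac13,0)$.

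### 4.2. Nearest points

Let $\xi\in\mathfrak t_+\setminus\mathcal P$, and let $\xi'$ be the point of $\mathcal P$ nearest to $\xi$. Put
$$\Delta=\xi'-\xi,\qquad H(\eta)=(\Delta,\eta-\xi'). \tag{3}$$
Then $H\ge0$ on $\mathcal P$, $H(\xi')=0$ and $H(\xi)<0$. The next lemma adapts the Hessian computation of [8]. Using nearest points removes any assumption on the dimension of $\mathcal P$ or on the degeneracy of $\xi'$.

**Lemma 5.** *Let $\psi$ be a unit vector with $\mu(\psi)=\xi'$. Then $\psi$ is a combination of null configurations. The span of the negative configurations equals the span of the vectors $E_\alpha\psi$, where $E_\alpha$ runs over the lowering operators with $(\Delta,\alpha)<0$.*

*Proof.* The point of an adjoint orbit closest to $\xi$ can be taken in $\mathfrak t_+$. Hence $\psi$ minimises $\|\mu-\xi\|^2$ over all states. Let $\hat H$ be the operator $\Delta-(\Delta,\xi')$. For $w\perp\psi$,
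$$\|\mu(\psi+\epsilon w)-\xi\|^2=\|\Delta\|^2+4\epsilon\operatorname{Re}\langle w,\hat H\psi\rangle+\epsilon^2Q(w)+o(\epsilon^2),$$
where $Q(w)=\|d\mu(w)\|^2+2\langle w,\hat Hw\rangle$. Since $\hat H\psi\perp\psi$, we obtain $\hat H\psi=0$ and $Q\ge0$.

Each vector $E_\alpha\psi$ lies in the eigenspace of $\hat H$ with eigenvalue $(\Delta,\alpha)$. If the second assertion fails, there are $a>0$ and $v\neq0$ such that $\hat Hv=-av$ and $v\perp E_\alpha\psi$ for all negative roots $\alpha$. Take the root operators orthonormal, with $E_\alpha^\dagger=E_{-\alpha}$. For the positive roots with $(\Delta,\alpha)=-a$, put
$$b_\alpha=(\xi',\alpha)\ge0,\qquad y_\alpha=\frac{\langle E_\alpha\psi,v\rangle}{a+b_\alpha},\qquad Y=\sum y_\alpha E_\alpha .$$
Consider $w=v+(Y-Y^\dagger)\psi$. We have $d\mu(v)=\sum(a+b_\alpha)y_\alpha E_\alpha+\text{h.c.}$ By equivariance, the second summand of $w$ contributes $[Y-Y^\dagger,\xi']$. Hence $d\mu(w)=a(Y+Y^\dagger)$. Furthermore,
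$$\langle w,\hat Hw\rangle=a\|Y^\dagger\psi\|^2-a\|v+Y\psi\|^2,$$
$$\|Y^\dagger\psi\|^2-\|Y\psi\|^2=\sum b_\alpha|y_\alpha|^2,\qquad\langle v,Y\psi\rangle=\sum(a+b_\alpha)|y_\alpha|^2 .$$
Therefore $\frac12Q(w)=-a\|v\|^2-a\sum(a+b_\alpha)|y_\alpha|^2<0$, a contradiction. ∎

Let $\Sigma$ be a set of negative configurations. Projecting the vectors of Lemma 5 onto the span of $\Sigma$ gives
$$|\Sigma|\le\#\{\text{lowering operators taking some null configuration into }\Sigma\}. \tag{4}$$
Every lowering operator inserts a mode. So if all members of $\Sigma$ are subsets of a set of modes $U$, then
$$|\Sigma|\le2n|U|. \tag{5}$$

## 5. Spectral polytope from $j$-fold excited states

**Definition 6.** Let $\mathcal S_j=\mu(K\cdot O^j)\cap\mathfrak t_+$ be the set of ordered spectra of states with at most $j$ excitations. It is a compact subset of $\mathcal P$. The *nontrivial boundary* of $\mathcal P$ is $\partial\mathcal P=\mathcal P\cap\overline{\mathcal W\setminus\mathcal P}$. Put
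$$e_{\rm glob}=\min\{j\ge 0:\partial\mathcal P\subset\mathcal S_j\},\qquad e_{\rm loc}=\min\{j\ge1:\mathcal C_j=\mathcal C\}.$$

The question of [1] concerns $e_{\rm loc}$, and $e_{\rm glob}$ is its counterpart for the entire polytope.

### 5.1. Configurations cut off by a constraint

In this subsection $H$ and $\psi$ are as in Section 4.2, and we assume that $H$ is negative somewhere on $\mathcal W$. This holds whenever $\xi\in\mathcal W$. We call a configuration *low* if it is negative or null.

**Lemma 7.** *Every low configuration has $O(\log n)$ modes.*

*Proof.* The function $H$ is negative at some vertex of $\mathcal W$. By Lemma 1 there is a negative configuration $S_0$ with $|S_0|=O(\log n)$.

Let $S_1$ be low and at distance $\delta\ge1$ from $S_0$. There are $D_\delta$ ordered pairs of configurations with $\mathbf 1_S+\mathbf 1_{S'}=\mathbf 1_{S_0}+\mathbf 1_{S_1}$. In each pair at least one member is negative, and both are subsets of $S_0\cup S_1$. By (5),
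$$2^{\delta-1}\le D_\delta/2\le2n(|S_0|+2\delta).$$
Hence $\delta=O(\log n)$. ∎

This count gives $\delta\le\ell(n)+O(\log\log n)$. To reach an additive constant we must also use the ordering of the occupation numbers.

**Theorem 8.** *Any two low configurations are at distance at most $\ell(n)+O(1)$.*

*Proof.* Write the distance as $\delta=m+10$. By Lemma 7, $\delta=O(\log n)$. It suffices to prove $D_m=O(n)$, so we may assume $m\ge 1$ and $D_m\ge64n$.

*Step 1: a new reference state.* By a *site* we mean a particle in (D), and a level in (F) and (S). A configuration assigns a state to each site, and $H$ is a sum of contributions of the sites. At each site choose a *reference state* with the smallest contribution. In (F), first add to $H$ a multiple of $\sum\eta_i-L$, which vanishes on all weights, so that the reference can be chosen with exactly $L$ occupied levels.

A site together with a non-reference state is a *defect*. Describing a configuration by its set $T$ of defects, we have
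$$H=h(T)-c,\qquad h(T)=\sum_{f\in T}h(f),\qquad h(f)\ge0 .$$
We call $h$ the energy. The sets $T$ obey the same rules as the sets of modes in Section 2, except that in (S) they may all be odd. In that case let $T_0$ consist of one defect of least energy. Otherwise let $T_0=\emptyset$.

The configuration $T_0$ minimises $H$. By Lemma 7, the reference therefore contains $O(\log n)$ modes. So (5) shows that for any set $B$ of defects,
$$\#\{\text{negative }T\subset B\}\le2n\big(|B|+O(\log n)\big). \tag{6}$$

A *unit* is one defect in (D), an emptied level together with a filled level in (F), and a pair of defects in (S). If $T_1,T_2$ describe the two given configurations, then $T_1\cup T_2$ contains $\delta$ units on disjoint sites. This is clear in (D) and (S). In (F), each of the $\delta$ levels occupied only in the first configuration is a filled defect in $T_1\setminus T_2$ or an emptied defect in $T_2\setminus T_1$. Each $T_i$ has equally many defects of both kinds, so the union has at least $\delta$ of each kind.

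Choose $m+9$ of these units avoiding $T_0$, and call them $\beta_1,\dots,\beta_{m+9}$. Order them so that their energies satisfy $t_1\le\dots\le t_{m+9}$. Then
$$h(T_0)\le t_1,\qquad\sum t_i\le h(T_1)+h(T_2)\le2c .$$
Put $B=T_0\cup\beta_1\cup\dots\cup\beta_{m+9}$, so that $|B|=O(\log n)$.

Call a defect $f\notin B$ *frequent* if at least $D_m/16$ negative configurations satisfy $f\in T\subset B\cup\{f\}$. If there are $u$ frequent defects, then (6) gives
$$4nu\le uD_m/16\le2n\big(u+O(\log n)\big).$$
Thus there are only $O(\log n)$ frequent defects.

*Step 2: the case $t_{m+2}>0$.* There are $D_m$ subsets $R$ of $\beta_1\cup\dots\cup\beta_m$ that are disjoint unions of units. List them by increasing energy. Let $\mathcal A_1$ consist of the first $\lfloor D_m/4\rfloor$, and $\mathcal A_2$ of the next $\lfloor D_m/4\rfloor$. The list is closed under complements, so all members of $\mathcal A_1\cup\mathcal A_2$ have energy at most $\frac12(t_1+\dots+t_m)$.

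Let $\Sigma$ consist of the configurations
$$T=T_0\cup R\cup\beta_{m+1}\cup\beta_{m+2}\cup\beta_{m+3},\qquad R\in\mathcal A_2 .$$
They are negative, since $2h(T)\le t_1+\dots+t_{m+8}<2c$.

Suppose that a root operator takes a null configuration $T'$ to such a $T$, and that $f\in T'\setminus B$. We claim that $f$ is frequent. The set $T'$ contains all but at most one element of $T$, and every element of $T$ has energy at most $t_{m+3}$. Hence
$$c=h(T')\ge h(f)+h(T_0)+h(R)+t_{m+1}+t_{m+2}.$$
For $R'\in\mathcal A_1$, add $f$ to $T_0\cup R'$. In (D), delete any other defect on the site of $f$. In (F) and (S), also add an element of $\beta_{m+1}$ that forms a unit with $f$. The result is a configuration of energy at most $c-t_{m+2}<c$. This construction is at most two-to-one, which proves the claim.

A root operator is determined by the at most two defects that it removes or inserts. For the operators counted in (4), these defects are frequent or belong to $B$. Therefore $\lfloor D_m/4\rfloor=|\Sigma|=O(\log^2n)$, and in particular $D_m=O(n)$.

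*Step 3: the case $t_{m+2}=0$.* Prescribe at one site a state $f$ of energy less than $c$, which may be the reference state. At least $m+1$ of the units of zero energy avoid this site. Use one of them to restore the particle number or parity, and fill $m$ others in $D_m$ ways. This gives $D_m$ negative configurations with the prescribed state and with $T\subset B\cup\{f\}$.

Consequently, every defect of a negative configuration is frequent or belongs to $B$. We now return to the description by modes. Let $U$ be the union of all negative configurations. It is nonempty, because $H(\lambda)\ge0$. We have shown that $|U|=O(\log n)$, and that each mode of $U$ belongs to at least $D_m$ negative configurations.

Write $\xi'=\lambda+x$ and order $U$ by non-increasing $x_z$. For $z\in U$ define two numbers:

- $g(z)$ is the number of negative configurations whose last element is $z$;
- $r(z)$ is the number of modes $f\notin U$ with $x_f>0$ for which $f\to z$ is a lowering move that decreases $H$.

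A nonzero vector $E_\alpha\psi$ in Lemma 5 can only arise by inserting modes of $U$. Only $O(|U|^2)$ root operators involve no other modes. Hence
$$\sum_z g(z)\le\sum_z r(z)+O(\log^2n). \tag{7}$$

We next show that for each $z$,
$$r(z)\le g(z)+O(\log^2n). \tag{8}$$
Split $\psi=\psi'+\psi''$, where $\psi''$ collects the configurations containing $z$ or a later element of $U$. Then $\|\psi''\|^2\le|U|\,x_z$.

Let $f$ range over the modes counted by $r(z)$. They precede $z$ in its block, so $x_f\ge x_z$. If $S$ occurs in $\psi'$ and contains $f$, then replacing $f$ by $z$ gives a negative configuration with last element $z$. So all the vectors $a_f\psi'$ lie in one space of dimension $g(z)$.

Since $\mu(\psi)$ is diagonal, the vectors $a_f\psi/\sqrt{x_f}$ are orthonormal. The squared norms of their projections onto that space sum to at most $g(z)$. Therefore
$$r(z)\le g(z)+\sum_f\|a_f\psi''\|^2/x_f .$$
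If $x_z=0$, then $\psi''=0$. Otherwise Lemma 7 bounds the last sum by $O(\log n)\|\psi''\|^2/x_z=O(\log^2n)$. This proves (8).

Let $z_*$ be the last element of $U$. Inserting (8) into (7) for all $z\ne z_*$, we obtain
$$D_m\le g(z_*)\le r(z_*)+O(\log^3n)\le n+O(\log^3n)=O(n).\qquad∎$$

### 5.2. The number of excitations

**Theorem 9.** *There is an absolute constant $C$ such that, for every system (D), (F) or (S), both $e_{\rm glob}$ and $e_{\rm loc}$ differ by at most $C$ from*
$$\min\{j_{\max},\ \ell(n)\}.$$
*In particular, for every $j\ge\ell(n)+C$,*
$$\mathcal P=\operatorname{Conv}(\mathcal S_j\cup\mathcal V)\qquad\text{and}\qquad\mathcal C=\mathcal C_j .$$

*Proof.* Both numbers are at most $j_{\max}$. For the upper bounds, let $j\ge3$ be an integer bounding the distances in Theorem 8.

*Upper bound for $e_{\rm glob}$.* Let $\xi\in\mathcal W\setminus\mathcal P$. By Lemma 5 and Theorem 8, a state with momentum $\xi'$ is supported within distance $j$ of one configuration. A Weyl group element takes this state into $O^j$, so $\xi'\in\mathcal S_j$. Every point of $\partial\mathcal P$ is a limit of such points $\xi'$, and hence $\partial\mathcal P\subset\mathcal S_j$.

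Near a point of $\mathcal P\setminus\partial\mathcal P$, the polytopes $\mathcal P$ and $\mathcal W$ coincide. So each vertex of $\mathcal P$ belongs to $\mathcal S_j$ or to $\mathcal V$.

*Upper bound for $e_{\rm loc}$.* Let $x$ span an extreme ray of $\mathcal C$. Suppose first that $\lambda+sx\in\partial\mathcal P$ for all small $s>0$.

Any face of $\mathcal P$ passing sufficiently close to $\lambda$ contains $\lambda$. So for nearest points $\xi'$ close to $\lambda$ the ground state is null, and the states with momentum $\xi'$ lie in $O^j$ itself. Taking limits, we find unit vectors $\psi_s\in O^j$ with $\mu(\psi_s)=\lambda+sx$.

Decompose $\psi_s=\psi_0+\psi_1+\phi$ along $N_0\oplus N_1\oplus M_j$, and let $s\to0$ with the system fixed. From $\Phi(\psi_1)+\Phi(\phi)=sx$ we get $\psi_1,\phi=O(\sqrt s)$. For each creation operator $X$,
$$0=\langle\psi_s,X\psi_s\rangle=\langle\psi_1,X\psi_0\rangle+O(s),$$
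so in fact $\psi_1=O(s)$. A limit point of $\phi/\sqrt s$ is therefore a vector of $M_j$ with $\Phi=x$. Thus $x\in\mathcal C_j$.

In the remaining case, $x$ points along an edge of $\mathcal W$ towards a vertex adjacent to $\lambda$.

- In (D), such an edge excites only one particle, which is impossible in $\mathcal C$.
- In (F), the vertex lies in a subsystem with $p$ hole modes and $q$ particle modes. If $\min(p,q)\le3$, then $x\in\mathcal C_3$. Otherwise $\binom p2\binom q2>p^2+q^2$. Lemma 1(i), applied to $N_2=\Lambda^2(\mathbb C^p)\otimes\Lambda^2(\mathbb C^q)$, then gives $x\in\mathcal C_2$.
- In (S), we have $4x_1\le\sum x_i$ on $\mathcal C$, so the vertex is of the first kind. If $k\le7$, then $x\in\mathcal C_3$. Otherwise $\binom k4>k^2$, and Lemma 1(i) gives $x\in\mathcal C_2$.

Hence $\mathcal C=\mathcal C_j$.

*A spectrum that needs many excitations.* Let $m=\min\{j_{\max}-1,\ell(n)-2\}$. We may assume $m\ge2$. Then $n\ge4D_m$. In (F) we may also assume $n-L\ge n/2$, by particle–hole symmetry. There is therefore room for a subsystem with the following modes:

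- a *core* $Z$, which is a configuration with $m$ excitations;
- a *label* $f_R$ for each of the $D_m-1$ nonempty configurations $R\subset Z$;
- in (F) and (S), one further mode $o$.

In (D) the labels belong to a particle with $n$ levels, and the core belongs to $m$ other particles. In (F) the labels are particle modes and $o$ is a hole mode. Let $A_R^\dagger$ be the creation operator adding $f_R$ in (D), and adding $\{o,f_R\}$ otherwise. Consider
$$\phi=\sum_Rc_RA_R^\dagger|R\rangle,\qquad c_R>0 .$$
No move connects two of its terms, so $x=\Phi(\phi)$ is diagonal. Within each block, the occupations are distinct linear forms in the $c_R^2$. Choose the coefficients generically and number the modes by decreasing occupation. Then $x\in\mathcal C$, and $x$ is nondegenerate in the subsystem.

In (F) and (S) we restrict the choice further. Let $z_1,z_2,\dots$ be the core modes in the block of the labels, and let $\tau(R)=\max\{t:z_t\in R\}$. Take $c_R^2$ close to $\epsilon^{\tau(R)}$, with $\epsilon$ small. Then $x_{z_t}$ is of order at most $\epsilon^t$, so $f_R$ precedes $z_t$ whenever $t>\tau(R)$. Put
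$$H=\sum_Rx_{f_R}-x_o .$$
This function is modelled on the Grassmann inequalities of [5].

All terms of $\phi$ are null. A negative configuration of the subsystem with at least two excitations has the form $\{o,z_t\}\cup R$, with $R\neq\emptyset$ and $t>\tau(R)$. The lowering move $f_R\to z_t$ takes $\phi$ to a nonzero multiple of it. By Lemma 3(ii) and Theorem 2, $H\ge0$ on the cone and on the spectral polytope of the subsystem.

Fix a small $s>0$. Let $\psi$ be either a vector of $M_{j_{\max}}$ with $\Phi(\psi)=x$, or a state with $\mu(\psi)=\lambda+sx$. It belongs to the subsystem. In (F) and (S) it minimises $H$ at a nondegenerate spectrum. To first order, a nondegenerate spectrum varies as the diagonal entries do, so $\hat H\psi=0$. Thus in all three scenarios
$$\psi=\psi_\emptyset+\sum_RA_R^\dagger\psi_R, \tag{9}$$
where $\psi_\emptyset$ and the $\psi_R$ lie in the $D_m$-dimensional span $\mathcal H_Z$ of the core configurations. The Gram matrix of the $D_m-1$ vectors $\psi_R$ is the part of $\Phi(\psi)$ indexed by the labels. Hence these vectors are linearly independent.

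*Lower bound for $e_{\rm loc}$.* If $\psi\in M_j$, then each $\psi_R$ has between $1$ and $j-1$ excitations. Linear independence forces $j-1\ge m$. So $e_{\rm loc}\ge m+1$.

*Lower bound for $e_{\rm glob}$.* We first check that $\lambda+sx\in\partial\mathcal P$. In (F) and (S), a small step towards the weight of $\{o,z_1\}$ stays in $\mathcal W$ and makes $H$ negative. In (D), give a small occupation to one more level of the particle carrying the labels. Its marginal then has rank $2^m+1$, which is impossible when the other particles are supported on a space of dimension $2^m$.

Suppose that $\lambda+sx\in\mathcal S_j$. Then (9) holds for some $\psi\in K\cdot O^j$. Let $\mathfrak u$ be the span of the creation operators. The parabolic stabiliser $G_{[\lambda]}$ preserves $O^j$, and $\exp(\mathfrak u)G_{[\lambda]}$ is dense in $G$. So $G\psi$ lies in the Zariski closure of $\exp(\mathfrak u)O^j$.

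Let $\pi$ be the orthogonal projection onto $\mathcal H_Z$, and let $\mathfrak u_Z$ be spanned by the creation operators of the core. Then
$$\pi\big(\exp(\mathfrak u)O^j\big)=\exp(\mathfrak u_Z)\,\pi(O^j).$$
Let $\nu_i=\nu_{m-i}$ be the number of core configurations with $i$ excitations. The set above has dimension at most $\nu_1+(\nu_0+\dots+\nu_j)$. For $j\le m-3$ this is at most $D_m-2$. However, $\pi(G\psi)$ contains the affine space
$$\Big\{\pi\Big(e^{\sum t_RA_R}\psi\Big)\Big\}=\Big\{\psi_\emptyset+\sum t_R\psi_R\Big\},\qquad t_R\in\mathbb C,$$
which has dimension $D_m-1$. Hence $e_{\rm glob}\ge m-2$. ∎

## 6. Applications and examples

### 6.1. Pinned fermionic states

We use the following selection rule of Reuvers [13]. Let $H\ge0$ be valid on $\mathcal P$ and saturated at some nondegenerate point. Then every state saturating it is a combination of null configurations in some ordered basis of its natural orbitals.

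**Corollary 10.** *In scenario (F), let $H\ge0$ be a constraint that holds on $\mathcal P$, fails on $\mathcal W$, and is saturated at some nondegenerate point of $\mathcal P$. Every state saturating it has at most $\frac12\log_2n+\frac14\log_2\log_2n+O(1)$ excitations in some ordered basis of its natural orbitals.*

*Proof.* Let $\xi'$ be the nondegenerate point, and write $H(\eta)=(\Delta,\eta-\xi')$. For small $\epsilon>0$, the point $\xi'-\epsilon\Delta$ lies in $\mathfrak t_+$ and has nearest point $\xi'$. So Theorem 8 applies to $H$. By Lemma 1, some negative configuration has at most four excitations. Hence every null configuration has at most $\ell(n)+O(1)$ excitations. ∎

### 6.2. Systems determined by double excitations

Identify the levels $1,\dots,8$ with $\mathbb F_2^3$ through the binary expansion of $i-1$. Define the cone
$$\Gamma=\Big\{y\in\mathbb R^8:\ \sum_{\chi\neq1}\Big|\sum_i\chi(i)y_i\Big|\le\sum_iy_i\Big\},$$
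where $\chi$ runs over the seven nontrivial characters. By Fourier inversion, $\Gamma$ is generated by the indicator functions $(1\pm\chi)/2$ of the fourteen affine planes.

We use the theorem of Altunbulak and Klyachko [5] that an ordered spectrum with sum $4$ is admissible for $\Lambda^4(\mathbb C^8)$ if and only if it lies in $\Gamma$. For ordered spectra, resolving the absolute values gives their fifteen inequalities together with $y_8\ge0$.

**Theorem 11.** *For the systems (D), (F) and (S), the following are equivalent.*

*(a) $\mathcal P_2=\mathcal P$.*

*(b) $\mathcal C_2=\mathcal C$.*

*(c) The system is one of the following:*

- *at most two distinguishable particles, or any number of qubits;*
- *$\Lambda^L(\mathbb C^n)$ with $\min(L,n-L)\le2$, or with $(L,n)\in\{(3,6),(3,7),(4,7),(4,8)\}$;*
- *the Fock space on $n\le8$ levels.*

*For the Fock space on $n\le8$ levels, with $x_i=0$ for $i>n$,*
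$$\mathcal P=\{\lambda+x:\ x_1\ge\dots\ge x_8,\ \ x_1+x_2\le1,\ \ x\in\Gamma\}. \tag{10}$$

*Proof.* The implication (a)⇒(b) follows from Theorem 2.

*(c)⇒(a).* For qubits this is shown in [1], using [3]. If $j_{\max}\le2$, then $\mathcal C_2=\mathcal C$ and $\operatorname{ex}\le2$ on $\mathcal P_2$. Theorem 2 and Lemma 4 then give (a). Property (a) passes to subsystems, so two systems remain. In both, the chamber inequalities imply $\operatorname{ex}\le2$, and hence $\mathcal P_2\subset\mathcal P$.

Consider the Fock space on eight levels. Here $N_2=\Lambda^4(\mathbb C^8)$, so $\mathcal C_2$ is the ordered part of $\Gamma$. The indicator of all eight levels lies in $\Gamma$. So does the indicator of the complement of a pair $\{u,v\}$, because $\sum_{\chi\ne1}|\chi(u)+\chi(v)|=6$. Applying Lemma 3(i) to each linear inequality of $\Gamma$ gives $\mathcal C=\mathcal C_2$. This proves (a) and (10).

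Now consider $\Lambda^4(\mathbb C^8)$. Every point $\lambda+x$ of $\mathcal P$ is a convex combination of the fourteen planes. One plane is the ground state, twelve are doubly excited, and one is fourfold excited. The vector $\mathbf 1_S$ of the last is the sum of those of two complementary doubly excited planes. Hence $x=\sum p_S\mathbf 1_S$, with $p_S\ge0$ and $S$ running over the twelve planes. No move connects two planes, so $x=\Phi(\sum\sqrt{p_S}\,|S\rangle)\in\mathcal C_2$. Thus $\mathcal P\subset\mathcal P_2$.

*(b)⇒(c).* Property (b) also passes to subsystems. Up to relabelling particles and particle–hole symmetry, every system outside the list contains one of the three below. We number their modes consecutively, separate blocks by semicolons, and give $H$ by its coefficients.

| | $\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^3$ | $\Lambda^3(\mathbb C^8)$ | Fock space, $n=9$ |
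|---|---|---|---|
| $H$ | $(-1;1;1,-1)$ | $(0,0,2;-1,1,-1,1,-1)$ | $(-3,-3,1,5,1,5,1,5,1)$ |
| $\phi$ | $\lvert13\rangle$ | $\sqrt2\lvert1245\rangle+\lvert1267\rangle$ | $\sqrt3\lvert1234\rangle+\sqrt2\lvert1256\rangle+\lvert1278\rangle$ |
| negative in $N_2$ | $14$ | $12ik$, with $i<k$ in $\{4,6,8\}$ | $12ik$, with $i<k$ in $\{3,5,7,9\}$ |
| move | $3\to4$ | $i+1\to k$ | $i+1\to k$ |
| $S$ | $124$ | $123468$ | $123579$ |
| $x=\Phi(\phi+\lvert S\rangle)$ | $(2;1;1,1)$ | $(4,4,1;3,2,2,1,1)$ | $(7,7,4,3,3,2,2,1,1)$ |
| $H(x)$ | $-1$ | $-1$ | $-2$ |

In each column the terms of $\phi$ are null, and the indicated lowering moves produce all the negative configurations in $N_2$. By Lemma 3(ii), $H\ge0$ on $\mathcal C_2$. The vector $x$ is ordered, so it belongs to $\mathcal C_3$. Since $H(x)<0$, we have $\mathcal C_2\ne\mathcal C$. ∎

## 7. Summary and outlook

Up to an absolute constant, the number of excitations needed to determine the spectral polytope is $\min\{j_{\max},\ell(n)\}$. This holds both for the cone at the ground state and for the whole nontrivial boundary. For fermions and the Fock space, the relevant space $O^j$ has dimension $n^{O(\log n)}$, although $\dim\mathcal H$ can be exponential in $n$. We have also identified exactly the systems for which $\mathcal P_2$ is the entire polytope.

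Two questions remain open. We have not optimised the constant in Theorem 9, and we do not determine the exact values of $e_{\rm loc}$ and $e_{\rm glob}$. For systems (D), (F) and (S) outside the list of Theorem 11, we also do not decide whether the part of $\mathcal P_2$ with $\operatorname{ex}>2$ always lies in $\mathcal P$. None of our results depends on that inclusion.
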